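\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newcommand{\E}{\mathbb E}

\begin{document}

\title[On coarse embeddings of Orlicz sequence spaces]
{On coarse and uniform embeddings of Orlicz sequence spaces into Orlicz spaces of type $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ and $N$ be Orlicz functions satisfying the $\Delta_2$-condition, and let $N$ be $2$-convex. Kraus showed that the upper Matuszewska--Orlicz indices, when they differ, decide whether $l_M$ embeds coarsely or uniformly into $l_N$. He left open the case of equal indices greater than $2$. We prove that an embedding of either kind exists precisely when $M$ is equivalent to a limit of finite sums of functions $N\circ\omega$ with $\omega$ concave. We also obtain a criterion for embeddings into Orlicz function spaces.
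\end{abstract}

\maketitle

\section{Introduction}

A map $f$ between metric spaces is a \emph{coarse embedding} if
\begin{equation}\label{coarse}
\kappa_1(d(x,y))\le d(f(x),f(y))\le\kappa_2(d(x,y))
\end{equation}
for some nondecreasing $\kappa_1,\kappa_2:[0,\infty)\to[0,\infty)$ with $\kappa_1(t)\to\infty$ as $t\to\infty$. It is a \emph{uniform embedding} if it is injective and both $f$ and $f^{-1}$ are uniformly continuous. For the spaces $l_p$, $1\le p<\infty$, both notions are completely understood: $l_p$ embeds into $l_r$, in either sense, if and only if $p\le\max\{2,r\}$. The embeddings go back to P.~Nowak \cite{No} and F.~Albiac \cite{Al} (see also \cite{Kr}). The obstructions are due to W.~Johnson and N.~Randrianarivony \cite{JR} and to M.~Mendel and A.~Naor \cite{MN}. The Banach spaces which embed coarsely into a Hilbert space were described in \cite{Ra}.

The corresponding problem for Orlicz sequence spaces was studied by M.~Kraus \cite{Kr}. Let $\alpha_M$ and $\beta_M$ be the lower and upper Matuszewska--Orlicz indices of $M$ at zero, and assume that $\beta_M,\beta_N<\infty$. Kraus proved that $l_M$ embeds into $l_N$, in both senses, if $\beta_M<\max\{2,\beta_N\}$, and that it embeds in neither sense if $\beta_M>\max\{2,\beta_N\}$. He listed the case $2<\beta_M=\beta_N<\infty$ as open, and asked whether it contains a non-embeddable pair. One such pair, with target $l_p$, can be extracted from the quantitative metric cotype inequality of \cite{MN}. However, that inequality and the metric $X_p$ inequalities of \cite{NS,Na} involve fixed powers, and they do not describe the spaces which embed into a given $l_N$.

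In the linear theory such a description is classical. By a theorem of J.~Lindenstrauss and L.~Tzafriri \cite[Theorem 4.a.8]{LT1}, $l_M$ is isomorphic to a subspace of $l_N$ if and only if $M$ is equivalent at zero to a function in the closed convex hull of the functions $N(\lambda t)/N(\lambda)$, $0<\lambda<1$. Our main result is a nonlinear counterpart of this theorem, in which concave changes of variable take the place of dilations. Recall that $N$ is \emph{$2$-convex} if $t\mapsto N(\sqrt t)$ is convex.

\begin{thm}\label{main}
Let $M$ and $N$ be Orlicz functions satisfying the $\Delta_2$-condition, and let $N$ be $2$-convex. The following conditions are equivalent:
\begin{enumerate}[{\rm (i)}]
\item $l_M$ embeds coarsely into $l_N$;
\item $l_M$ embeds uniformly into $l_N$;
\item some map $l_M\to l_N$ is both a coarse and a uniform embedding;
\item all finite subsets of $l_M$ admit coarse embeddings into $l_N$ with the same functions $\kappa_1,\kappa_2$ in \eqref{coarse};
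\item there is $C\ge1$ such that for every $\delta\in(0,1)$ one can find finitely many nondecreasing concave functions $\omega_j$ on $[0,1]$, with $\omega_j(0)=0$, for which
\begin{equation}\label{crit}
C^{-1}M(t)\le\sum_jN(\omega_j(t))\le CM(t),\qquad \delta\le t\le1.
\end{equation}
\end{enumerate}
\end{thm}

The admissible targets are, up to isomorphism, the Orlicz sequence spaces of type $2$. They include every $l_N$ with $2<\alpha_N\le\beta_N<\infty$. The implication ${\rm(ii)\to(i)}$ is a special case of a theorem of C.~Rosendal \cite[Theorem 3]{Ro}. For function spaces the criterion changes by the appearance of weights.

\begin{thm}\label{function}
Under the same assumptions, conditions {\rm(i)--(iv)} with $L_N(0,\infty)$ in place of $l_N$ are equivalent to condition {\rm(v)} with \eqref{crit} replaced by
\begin{equation}\label{wcrit}
C^{-1}M(t)\le\sum_j\lambda_jN(\omega_j(t))\le CM(t),\qquad \delta\le t\le1,
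\end{equation}
where the weights $\lambda_j>0$ may depend on $\delta$.
\end{thm}

This also settles the case of the target $L_N[0,1]$. Indeed, by \cite[Theorem 2.f.1]{LT2} that space is isomorphic to $L_{\widetilde N}(0,\infty)$, where $\widetilde N(t)=t^2$ for $t\le1$ and $\widetilde N(t)=N(t)$ for $t\ge1$.

The criterion shows that the case left open by Kraus has a rich structure. In Proposition \ref{examples} we find, for every $p\ge2$, a copy of the subsets of $\mathbb N$, ordered by inclusion modulo finite sets, among the spaces with $\alpha_N=\beta_N=p$. In particular, continuum many of these spaces are pairwise incomparable.

The main work is to derive \eqref{crit} from an embedding. As in \cite{MN}, we replace the embedding by an average of its translates. We then split its increments into a diagonal and a quadratic part, as in Rosenthal's inequality \cite{R} and its metric versions \cite{NS,Na}. Martingales were recently applied to the latter by N.~Areshidze \cite{Ar}. Two further arguments are needed here. Lemma \ref{scales} controls the quadratic part by a finer scale, while the diagonal part stays at the original scale. A resampling argument then removes the weights from \eqref{wcrit} when the target is a sequence space. The auxiliary estimates are collected in Section \ref{prelim}, the embeddings are built in Section \ref{suff}, and both theorems are proved in Section \ref{nec}.

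If $N$ is $2$-concave, then $l_N$ and $l_2$ embed into each other by Theorem \ref{main} and \cite{Kr}, so these targets are covered as well. We do not obtain a criterion when $N$ is equivalent at zero neither to a $2$-convex nor to a $2$-concave function. We expect that at least the following part of Theorem \ref{main} survives.

\begin{conj}
For arbitrary Orlicz functions $M$ and $N$ satisfying the $\Delta_2$-condition, if $l_M$ embeds coarsely into $l_N$, then it also embeds uniformly.
\end{conj}

\section{Preliminaries and auxiliary results}\label{prelim}

\subsection{Orlicz functions and quasi-concave functions}
All spaces are real, and our terminology follows \cite{LT1,LT2}. An Orlicz function $N$ is convex on $[0,\infty)$, vanishes only at $0$, and is normalized by $N(1)=1$. We extend it evenly to $\mathbb R$. The space $L_N(\Omega,\mu)$ carries the Luxemburg norm associated with the modular $\rho_N(y)=\int N(y)\,d\mu$, and $l_N$ corresponds to the counting measure on $\mathbb N$. The $\Delta_2$-condition means that $N(2u)\le CN(u)$ for all $u>0$. For sequence spaces it is enough to impose this condition and $2$-convexity near zero, since the function can be changed elsewhere.

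From now on $M$ and $N$ are as in Theorem \ref{main}. Fix $q\ge2$ such that, for $u\ge0$ and $\lambda\ge1$,
$$\lambda M(u)\le M(\lambda u)\le\lambda^qM(u),\qquad \lambda^2N(u)\le N(\lambda u)\le\lambda^qN(u).$$
Thus $2N(u)\le uN'(u)\le qN(u)$, where $N'$ is the right derivative. For both spaces, $\|y\|\le\max\{1,\rho(y)\}$ and $\rho(y)\le\max\{1,\|y\|^q\}$, and the modular tends to zero exactly when the norm does. The notation $A\lesssim B$ means that $A\le CB$ with $C$ depending \emph{only on $q$}.

Put $w(u)=N(u)/u^2$, and define $w(0)$ by continuity. This function is nondecreasing in $|u|$. Considering the cases $|b|\le|a|$ and $|b|>|a|$, we obtain
\begin{equation}\label{young}
w(a)b^2\le N(a)+N(b),\qquad w(|a|+|b|)b^2\lesssim w(a)b^2+N(b).
\end{equation}

A function $\omega\ge0$ with $\omega(0)=0$ is \emph{quasi-concave} if $\omega(t)$ is nondecreasing and $\omega(t)/t$ is nonincreasing. Its least concave majorant does not exceed $2\omega$. Hence we may use quasi-concave functions in \eqref{crit} and \eqref{wcrit}.

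\subsection{Poisson averages on a torus}
We start with a form of the Burkholder--Rosenthal inequality \cite{Bu}.

\begin{lem}\label{ito}
Let $\Pi$ be a Poisson process on $[0,1]\times V$ with intensity $ds\,d\nu$, where $\nu$ is finite. Let $H$ be a bounded predictable real process, and put
$$Z_\tau=\int_0^\tau\!\!\int_VH_s(v)\,(d\Pi-d\nu\,ds).$$
Then
$$\E\int_0^\tau\!\!\int N(H_s)\,d\nu\,ds\lesssim\E N(Z_\tau)\lesssim
\E\int_0^\tau\!\!\int\big(w(Z_s)H_s^2+N(H_s)\big)\,d\nu\,ds.$$
\end{lem}
\begin{proof}
The function $\varphi(u)=\int_0^{|u|}N(r)\,dr/r$ satisfies $N/q\le\varphi\le N$. Its derivative is locally Lipschitz, and $w\le\varphi''\le qw$ almost everywhere. By It\^o's formula,
$$\E\varphi(Z_\tau)=\E\int_0^\tau\!\!\int B(Z_s,H_s)\,d\nu\,ds,$$
where
$$B(a,b)=\varphi(a+b)-\varphi(a)-\varphi'(a)b=b^2\int_0^1(1-r)\varphi''(a+rb)\,dr.$$
By \eqref{young}, $B(a,b)\lesssim w(a)b^2+N(b)$. On the other hand, $|a+rb|\ge|b|/8$ on a subset of $[0,1/2]$ of measure at least $1/4$. Hence $B(a,b)\gtrsim N(b)$.
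\end{proof}

Let $G=(\mathbb R/4\mathbb Z)^n$, with the Haar probability measure $dx$ and coordinate vectors $e_i$. For $v\in G$ we compute $\|v\|_M$ and $\rho_M(v)$ from the representative of $v$ in $(-2,2]^n$. Write $\partial_vf(x)=f(x+v)-f(x)$.

Given a finite measure $\nu$ on $G$, take a Poisson process on $[0,1]\times G$ with intensity $ds\,d\nu$. Let $X_s$ be the sum of its points up to time $s$, and put $U_\nu=X_1$. Define
$$P_\nu f(x)=\E f(x+U_\nu),\qquad \Gamma_\nu f(x)=\Big(\int|\partial_vf(x)|^2\,d\nu(v)\Big)^{1/2},$$
$$D_\nu(f)=\iint N(\partial_vf(x))\,dx\,d\nu(v).$$
We write $D^\Psi_\nu$ when $N$ is replaced by another even convex function $\Psi$. The operators $P_\nu$ commute with translations, and $P_\nu P_{\nu'}=P_{\nu+\nu'}$. By Jensen's inequality they do not increase any of the functionals $D^\Psi$. If $f$ is bounded and $h_s=P_{(1-s)\nu}f$, then
\begin{equation}\label{mart}
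Z_s=h_s(x+X_s)-h_0(x)
\end{equation}
is a martingale of the form considered in Lemma \ref{ito}, with $H_s(v)=\partial_vh_s(x+X_{s-})$.

\begin{lem}\label{smooth}
For every bounded Borel function $f$ on $G$,
$$D_\nu(P_\nu f)+\int_0^1D_\nu(P_{s\nu}f)\,ds+\int N(\Gamma_\nu P_\nu f)\,dx\lesssim\int\E N(\partial_{U_\nu}f(x))\,dx.$$
\end{lem}
\begin{proof}
In \eqref{mart} we have $Z_1=\partial_{U_\nu}f(x)-\E\partial_{U_\nu}f(x)$. The lower estimate of Lemma \ref{ito}, integrated in $x$, bounds the second term. The first term does not exceed the second. Finally, $\E\partial_vh_s(x+X_s)=\partial_vh_0(x)$, so
$$\E|\partial_{U_\nu}f(x)|^2\ge\E Z_1^2=\int_0^1\E(\Gamma_\nu h_s)^2(x+X_s)\,ds\ge(\Gamma_\nu h_0)^2(x).$$
Apply Jensen's inequality to the convex function $N(\sqrt{\cdot}\,)$.
\end{proof}

\subsection{Increments at different scales}
For $0<t\le1$, let $\sigma_t$ be the distribution of $ue_i$, where $u\in[-t,t]$ and $i\in\{1,\dots,n\}$ are independent and uniformly distributed.

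\begin{lem}\label{scales}
Let $J\in\mathbb N$, $\nu=a\sigma_t$ and $\nu'=a'\sigma_{t/J}$, where $0<aJ^2\le a'$. For all bounded Borel functions $h$ and $Y$ on $G$,
$$\int w(Y)(\Gamma_\nu h)^2\,dx\lesssim D_\nu(h)+D_{\nu'}(Y)+\int\big(N(Y)+N(\Gamma_{\nu'}h)+N(\Gamma_{\nu'}Y)\big)\,dx.$$
\end{lem}
\begin{proof}
Fix $x,v\in G$, and put $x_k=x+kv$ and $\psi=\sqrt{N(Y)}$. All sums below run over $0\le k<J$. If $|Y(x_k)|\ge|Y(x)|/2$ for all these $k$, then the Cauchy--Schwarz inequality gives
$$w(Y(x))|\partial_{Jv}h(x)|^2\lesssim J\sum_kw(Y(x_k))|\partial_vh(x_k)|^2.$$
Otherwise $\psi(x_k)\le\psi(x)/2$ for some $k$, whence $N(Y(x))\le4J\sum_k|\partial_v\psi(x_k)|^2$. In this case \eqref{young} gives
$$w(Y(x))|\partial_{Jv}h(x)|^2\le N(\partial_{Jv}h(x))+4J\sum_k|\partial_v\psi(x_k)|^2.$$
Since $|(\sqrt N)'|\le\frac q2\sqrt w$, it follows from \eqref{young} that
$$|\partial_v\psi|^2\lesssim w(Y)|\partial_vY|^2+N(\partial_vY).$$
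Integrate these estimates with respect to $dx\,d\sigma_{t/J}(v)$ and multiply by $a$. The vector $Jv$ has distribution $\sigma_t$, and the $J$ terms of each sum have equal integrals. Using $aJ^2\le a'$, we obtain
$$\int w(Y)(\Gamma_\nu h)^2\,dx\lesssim D_\nu(h)+D_{\nu'}(Y)+\int w(Y)\big((\Gamma_{\nu'}h)^2+(\Gamma_{\nu'}Y)^2\big)\,dx.$$
One more application of \eqref{young} completes the proof.
\end{proof}

The quasi-concave functions in our criterion will come from the following variant of the standard comparison between a modulus of continuity and a $K$-functional.

\begin{lem}\label{profile}
For a bounded Borel function $f$ on $G$, define the quasi-concave functions
$$\omega_{x,i}(t)=\sup_{s>0}\ \min\{1,t/s\}\,\frac1{2s}\int_{-s}^s|\partial_{ue_i}f(x)|\,du.$$
Let $\Psi\ge0$ be even and convex, with $\Psi(0)=0$ and $\Psi(2u)\le2^q\Psi(u)$. Then, for $0<t\le1$,
$$\frac1n\sum_i\int N(\omega_{x,i}(t))\,dx\lesssim D_{\sigma_t}(f),\qquad
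D^\Psi_{\sigma_t}(f)\lesssim\frac1n\sum_i\int\Psi(\omega_{x,i}(t))\,dx.$$
\end{lem}
\begin{proof}
By Fubini's theorem we may assume that $n=1$, and we omit the index $i$. For $|u|\le t$, average the inequality
$$|f(x+u)-f(x)|\le|f(x+u)-f(y)|+|f(y)-f(x)|$$
over $y\in[x-t,x+t]$. This gives $|\partial_uf(x)|\le4\omega_{x+u}(t)+\omega_x(t)$, and the second estimate follows.

Let $f_t(x)$ be the mean of $f$ over $[x-t,x+t]$, and put $b=|f-f_t|+t|f_t'|$. We have $2tf_t'(x)=f(x+t)-f(x-t)$ almost everywhere. Also,
$$\partial_tf(x)=\partial_uf(x)+\partial_{t-u}f(x+u),\qquad 0\le u\le t.$$
Averaging over $u$ and using Jensen's inequality, we get $\int N(b)\lesssim D_{\sigma_t}(f)$. If $\mathcal M$ is the centered Hardy--Littlewood maximal operator, then the decomposition $f=(f-f_t)+f_t$ yields
$$\frac1{2s}\int_{-s}^s|\partial_uf(x)|\,du\le b(x)+\mathcal Mb(x)+\frac{2s}t\,\mathcal Mb(x).$$
Hence $\omega_x(t)\le b(x)+3\mathcal Mb(x)$. Finally, $\int N(\mathcal Mb)\lesssim\int N(b)$. This follows from the weak type bound $|\{\mathcal Mb>r\}|\lesssim r^{-1}\int_{\{b>r/2\}}b$ and the inequality $\int_0^uN'(r)\,dr/r\le qN(u)/u$.
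\end{proof}

\section{When can $l_M$ be embedded coordinate by coordinate?}\label{suff}

We first treat a single coordinate. The next lemma combines the tent functions used in \cite{Al,Kr} with the usual discretization of a concave function (see \cite{BK}).

\begin{lem}\label{curve}
Let $0<\delta<1$, and let $\omega$ be a quasi-concave function which is linear on $[0,\delta]$ and equals $\omega(1)t$ for $t\ge1$. There is a map $f:\mathbb R\to l_N$ such that $f(0)=0$ and
$$N(\omega(|a-b|))\lesssim\rho_N(f(a)-f(b))\lesssim N(\omega(|a-b|)),\qquad a,b\in\mathbb R.$$
\end{lem}
\begin{proof}
We may assume that $\omega\ne0$. Put $s_0=\delta$. If $s_k<1$, let $s_{k+1}$ be the least $s\in[s_k,1]$ for which
$$\omega(s)\ge2\omega(s_k)\quad\text{and}\quad\frac{\omega(s)}s\le\frac{\omega(s_k)}{2s_k}.$$
If there is no such $s$, put $s_{k+1}=1$. The process stops at some $s_m=1$. Define
$$b_k(t)=\omega(s_k)\min\{1,t/s_k\},\quad 0\le k\le m,\qquad b_{m+1}(t)=\omega(1)t.$$
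Each of these functions is at most $\omega$. For $k<m$ the numbers $\omega(s_k)$ increase geometrically and the numbers $\omega(s_k)/s_k$ decrease geometrically. Therefore $\sum_kb_k\le6\omega$.

By continuity and the choice of $s_{k+1}$, either $\omega(s_{k+1})\le2\omega(s_k)$ or $\omega(s_k)/s_k\le2\omega(s_{k+1})/s_{k+1}$. On $[s_k,s_{k+1}]$ this gives $\omega\le2b_k$ or $\omega\le2b_{k+1}$, respectively. Moreover, $\omega=b_0$ on $[0,\delta]$ and $\omega=b_{m+1}$ on $[1,\infty)$. Thus $\omega\le2\max_kb_k$.

Let $\eta(u)=(1-|u|)_+$. At most four of the numbers $|\eta(a-l)-\eta(b-l)|$, $l\in\mathbb Z$, are nonzero, and each is at most $\min\{1,|a-b|\}$. The largest is at least $\min\{1,|a-b|\}/8$. To see this, let $a\le b$ and $l_0=\lfloor a\rfloor$, and compare the values at $u=a$ and $u=b$ in the identity
$$\sum_l\min\{2,(l-l_0)_+\}\,\eta(u-l)=\min\{2,(u-l_0)_+\}.$$

Let $f(a)$ have the coordinates $\omega(1)a$ and $\omega(s_k)(\eta(a/s_k-l)-\eta(-l))$, where $0\le k\le m$ and $l\in\mathbb Z$. For $t=|a-b|$ we obtain
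$$N(\omega(t)/16)\le\rho_N(f(a)-f(b))\le4\sum_kN(b_k(t))\le4N(6\omega(t)).\qedhere$$
\end{proof}

\begin{prop}\label{embed}
If condition {\rm(v)} holds, then some map $l_M\to l_N$ is both a coarse and a uniform embedding. If it holds with \eqref{wcrit} in place of \eqref{crit}, then there is such a map $l_M\to L_N(0,\infty)$.
\end{prop}
\begin{proof}
For $i\ge1$ choose functions $\omega_{ij}$ and weights $\lambda_{ij}$ corresponding to $\delta=2^{-i}$. In the first case $\lambda_{ij}=1$. Replace $\omega_{ij}$ on $[0,2^{-i}]$ and on $[1,\infty)$ by multiples of $t$ which agree with it at $2^{-i}$ and at $1$, respectively. Put
$$\Phi_i=\sum_j\lambda_{ij}N\circ\omega_{ij},\qquad \Phi(z)=\sum_i\Phi_i(|z_i|).$$
Let $f_{ij}$ be the maps given by Lemma \ref{curve}, and let $F(x)$ be the disjoint sum of the vectors $f_{ij}(x_i)$. In the second case we place each coordinate of $f_{ij}$ on its own set of measure $\lambda_{ij}$. Then $\rho_N(F(x)-F(y))$ is equivalent to $\Phi(x-y)$. Note that $\Phi(\lambda z)\le\lambda^q\Phi(z)$ for $\lambda\ge1$.

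For $t\le1$ we have $\Phi_i(t)\le C(M(t)+\min\{t,2^{-i}\})$. Thus, if $r=\|z\|_M\le1$, then
$$\Phi(z)\le C\Big(r+\sum_i\min\{r,2^{-i}\}\Big).$$
It follows that $F$ is well defined and uniformly continuous, and that it satisfies the upper estimate in \eqref{coarse}.

Let $M^\circ(t)=M(t)$ for $t\le1$ and $M^\circ(t)=t$ for $t\ge1$. Then $\Phi_i\ge C^{-1}(M^\circ-2^{-i})$, and $M^\circ(t)/t$ is nondecreasing. Hence, for $r=\|z\|_M\ge1$,
$$C\Phi(z)\ge r\sum_iM(z_i/r)-1=r-1.$$
For $0<r\le2$ this implies $C\Phi(z)\ge C(r/2)^q\Phi(2z/r)\ge(r/2)^q$. These are the lower estimates required of a coarse and of a uniform embedding.
\end{proof}

\section{When does an embedding force the estimate \eqref{crit}?}\label{nec}

We show that a sufficiently large gap between two scales is enough.

\begin{prop}\label{gap}
There is $K>1$, depending only on $q$, with the following property. Let $(\Omega,\mu)$ be a $\sigma$-finite measure space. Suppose that, for some $R_0$, every finite set $A\subset l_M$ admits a map $f:A\to L_N(\Omega,\mu)$ such that
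\begin{equation}\label{gapcond}
\begin{aligned}
\|a-b\|\le1&\ \Longrightarrow\ \|f(a)-f(b)\|\le1,\\
\|a-b\|\ge R_0&\ \Longrightarrow\ \|f(a)-f(b)\|\ge K.
\end{aligned}
\end{equation}
Then condition {\rm(v)} holds with \eqref{wcrit}. If $\mu$ is a counting measure, then it holds with \eqref{crit}.
\end{prop}
\begin{proof}
The value of $K$ will be fixed at the end of Step 4. We write $\rho=\rho_N$.

\smallskip
\emph{Step 1. Transfer to the torus.}
The map $\iota(x)=\frac1{12}\big(\cos\frac{\pi x_i}2,\sin\frac{\pi x_i}2\big)_{i\le n}$ from $G$ to $l_M$ satisfies
$$\|x-y\|_M/17\le\|\iota(x)-\iota(y)\|_M\le\|x-y\|_M/3.$$
Let $A$ be a finite $1/3$-net in $\iota(G)$. Compose $\iota$ with a Borel nearest-point map onto $A$, and then with $f$. We obtain a Borel map $F:G\to L_N$ with finite range such that $\|\partial_vF(x)\|\le1$ whenever $\|v\|_M\le1$. Subdividing $v$, we get $\|\partial_vF(x)\|\le1+\|v\|_M$. Consequently, for some $R\ge1$ independent of $n$ and all $x,v\in G$,
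\begin{equation}\label{updown}
\rho(\partial_vF(x))\lesssim(1+\rho_M(v))^q,\qquad \rho_M(v)\ge R\ \Longrightarrow\ \rho(\partial_vF(x))\ge K.
\end{equation}

By convexity, the upper estimate also holds for every average of translates of $F$. All these averages are jointly measurable on $G\times\Omega$ and are dominated by one function from $L_N$. We apply the operators and lemmas of Section \ref{prelim} at each point of $\Omega$ and then integrate over $\Omega$. In particular, $D_\nu$ now includes this integration.

\smallskip
\emph{Step 2. Choice of the parameters.}
Put $\Lambda=2^{q+4}R$ and $\nu_t=\sigma_t/M(t)$. Then
\begin{equation}\label{mass}
2^{-q-1}\le\int\rho_M\,d\nu_t\le1.
\end{equation}
Given $\delta$, fix $T=\{1,1/2,\dots,2^{-l}\}$ with $2^{-l}\le\delta$. Let $T_0$ consist of those $t\in T$ for which
\begin{equation}\label{finer}
\Lambda J^2M(t/J)\le M(t)
\end{equation}
for some $J\in\mathbb N$. For each $t\in T_0$ fix such a $J$ and put $t'=t/J$.

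Every Poisson process below has intensity dominated by $2\Lambda\sum_{t\in T}\nu_t+\sum_{t\in T_0}\nu_{t'}$. This measure is spread evenly over the $n$ axes, and its total mass $m$ does not depend on $n$. Let $\mathcal N$ be the number of points of such a process, and let $\mathcal C$ be the event that two of them lie on the same axis. Since $\mathbb P(\mathcal C)\le m^2/n$, we can fix $n$ so large that, for all these processes,
$$\mathbb P(\mathcal C)\le1/4,\qquad \E\big[(1+\mathcal N^q)^q1_{\mathcal C}\big]\le1.$$
Let $v$ be a signed sum of any selection of the points, and let $S$ be the sum of $\rho_M$ over the selected points. Then $\rho_M(v)=S$ outside $\mathcal C$, and always $\rho_M(v)\le\mathcal N^q$. Therefore
\begin{equation}\label{cost}
\E\rho(\partial_vh(y))\lesssim\E(1+S)^q
\end{equation}
for every average $h$ of translates of $F$ and every random point $y$.

We shall also use the following bound. Suppose that $S$ is the sum, over all points of a Poisson process, of a function with values in $[0,1]$, and that $\E S\le a$ with $a\ge1$. The exponential formula gives $\E e^{S/a}\le e^{e-1}$, whence
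\begin{equation}\label{moments}
\E(1+S)^r\lesssim a^r,\qquad 1\le r\le2q.
\end{equation}

For a probability vector $\theta=(\theta_t)_{t\in T}$, put $\nu_\theta=\sum_t\theta_t\nu_t$ and $F_\theta=P_{\nu_\theta}F$. By Lemma \ref{smooth}, \eqref{mass}, \eqref{cost} and \eqref{moments},
\begin{equation}\label{upper}
\sum_{t\in T}\theta_t\frac{D_{\sigma_t}(F_\theta)}{M(t)}\lesssim1.
\end{equation}

\smallskip
\emph{Step 3. A lower estimate for $t\in T_0$.}
Fix $\theta$ and $t\in T_0$, and put
$$\nu=\Lambda\nu_t,\quad \nu'=\nu_{t'},\quad g=P_{\nu'}F_\theta,\quad h_s=P_{(1-s)\nu}g,\quad \mathcal E=\int_0^1D_\nu(h_s)\,ds.$$
By \eqref{cost} and \eqref{moments}, $\rho(F(x)-g(x))\lesssim1$ for all $x$. Apply Lemma \ref{smooth} first to $\nu$ and $g$, and then to $\nu'$ and $P_{(1-s)\nu}F_\theta$. This gives
\begin{equation}\label{fine}
\mathcal E\lesssim\Lambda^q,\qquad D_{\nu'}(h_s)+\int\rho(\Gamma_{\nu'}h_s)\,dx\lesssim1,\quad 0\le s\le1.
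\end{equation}
We claim that
\begin{equation}\label{lower}
K\lesssim1+\mathcal E.
\end{equation}

Let $X$ be the process associated with $\nu$, let $x\in G$ be uniformly distributed and independent of $X$, and define $Z_s$ by \eqref{mart}. If $\widetilde X$ is an independent copy of $X$, then $X_1-\widetilde X_1$ is distributed as $U_{2\nu}$. By \eqref{mass}, the corresponding sum $S$ satisfies $\E S\ge16R$, and $\operatorname{Var}S\le\E S$. Chebyshev's inequality and the bound on $\mathbb P(\mathcal C)$ show that $\rho_M(X_1-\widetilde X_1)\ge R$ with probability at least $1/2$. Hence, by \eqref{updown},
\begin{equation}\label{far}
K/2\le\E\rho\big(F(x+X_1)-F(x+\widetilde X_1)\big)\lesssim1+\E\rho(Z_1).
\end{equation}

Next, Lemma \ref{ito} gives
$$\E\rho(Z_\tau)\lesssim\int_0^\tau\Big(\E\int_\Omega w(Z_s)(\Gamma_\nu h_s)^2(x+X_s)\,d\mu+D_\nu(h_s)\Big)\,ds.$$
Condition on $X_s=u$. Then $y=x+u$ is uniformly distributed and $Z_s=Y(y)$, where $Y=h_s-h_0(\cdot-u)$. By \eqref{fine},
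$$D_{\nu'}(Y)+\int\rho(\Gamma_{\nu'}Y)\,dy\lesssim1.$$
In view of \eqref{finer}, Lemma \ref{scales} applies to $\nu$ and $\nu'$. It yields
$$\E\rho(Z_\tau)\lesssim\int_0^\tau\big(\E\rho(Z_s)+1+D_\nu(h_s)\big)\,ds.$$
By Gronwall's lemma, $\E\rho(Z_1)\lesssim1+\mathcal E$. Together with \eqref{far}, this proves \eqref{lower}.

\smallskip
\emph{Step 4. Removal of large increments.}
Suppose in this step that $\mu$ is a counting measure. For $L\ge1$ put
$$I_s(y)=\{v\in G:\rho(\partial_vh_s(y))>LM(t)\},$$
$$\mathcal E'=\int_0^1\!\!\int_G\int_{I_s(y)}\rho(\partial_vh_s(y))\,d\nu(v)\,dy\,ds.$$
We claim that $\mathcal E'\lesssim1$ for a suitable $L$ depending only on $q$ and $\Lambda$.

Let $\Pi$ and $\widetilde\Pi$ be the independent Poisson processes which generate $X$ and $\widetilde X$. Call a point $(s,v)$ \emph{exceptional} if $v\in I_s(x+X_{s-})$. This is a predictable condition. Let $X'$ be the process whose jumps are the non-exceptional points of $\Pi$ and the exceptional points of $\widetilde\Pi$. Its jump intensity is again $\nu$. Therefore
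$$Z'_s=h_s(x+X_s)-h_s(x+X'_s)$$
is a compensated integral with respect to the pair $(\Pi,\widetilde\Pi)$, and $Z'_0=0$. At an exceptional point of $\Pi$ only $X$ jumps, so the integrand there equals $\partial_vh_s(x+X_{s-})$. The lower estimate of Lemma \ref{ito} now gives
$$\mathcal E'\lesssim\E\rho(Z_1')=\E\rho\big(g(x+X_1)-g(x+X_1')\big).$$

The difference $X_1-X_1'$ is a signed sum of the exceptional points of the two processes. Let $W$ be the number of these points multiplied by $M(t)$. By \eqref{cost}, $\mathcal E'\lesssim\E(1+W)^q$. On the other hand, Markov's inequality and \eqref{fine} give
$$\E W=2M(t)\int_0^1\!\!\int_G\nu(I_s(y))\,dy\,ds\le\frac{2\mathcal E}L\lesssim\frac{\Lambda^q}L.$$
Since $W\le M(t)\mathcal N$ and $\E M(t)\mathcal N=2\Lambda$, we have $\E W^{2q-1}\lesssim\Lambda^{2q-1}$ by \eqref{moments}. Thus
$$\E W^q\le(\E W)^{1/2}(\E W^{2q-1})^{1/2}\le1$$
if $L$ is large enough in terms of $q$ and $\Lambda$. The claim follows.

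Define $a_t>0$ by $N(a_t)=LM(t)$. Let $N_t$ be the even function which equals $N$ on $[0,a_t]$ and continues along the right tangent beyond $a_t$. It is convex, and $uN_t'(u)\le qN_t(u)$, so $N_t(2u)\le2^qN_t(u)$. If $v\notin I_s(y)$, then every coordinate of $\partial_vh_s(y)$ has absolute value at most $a_t$. Consequently,
$$\mathcal E-\mathcal E'\le\int_0^1D_\nu^{N_t}(h_s)\,ds\le D_\nu^{N_t}(F_\theta).$$
If $\mu$ is not a counting measure, we put $\mathcal E'=0$ and $N_t=N$, and the last display remains true.

The constants in \eqref{lower} and in the bound for $\mathcal E'$ depend only on $q$. We may therefore fix $K=K(q)$ so that $\mathcal E-\mathcal E'\ge1$. Thus, for every $\theta$,
\begin{equation}\label{lower2}
D^{N_t}_{\sigma_t}(F_\theta)\ge M(t)/\Lambda,\qquad t\in T_0.
\end{equation}

\smallskip
\emph{Step 5. One family for all scales.}
Apply Lemma \ref{profile} to $F_\theta$ at each point of $\Omega$. We get a measurable family of quasi-concave functions $\omega_\xi$, indexed by $\xi\in G\times\{1,\dots,n\}\times\Omega$. By \eqref{lower2} and \eqref{upper}, it satisfies
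\begin{equation}\label{family}
\int N_t(\omega_\xi(t))\,d\xi\ge c_1M(t),\qquad t\in T_0,
\end{equation}
and $\sum_t\theta_tz_t<C_1$, where
$$z_t=\frac1{M(t)}\int N(\omega_\xi(t))\,d\xi.$$
Here $c_1>0$ and $C_1$ depend only on $q$ and $\Lambda$.

Consider all vectors $z\in\mathbb R^T$ which arise in this way from measurable families of quasi-concave functions satisfying \eqref{family}, indexed by arbitrary $\sigma$-finite measure spaces. They form a convex set, since we may take disjoint unions and rescale the measures. If this set missed $\{z:\max_tz_t<C_1\}$, the separation theorem would give a probability vector $\theta$ with $\sum_t\theta_tz_t\ge C_1$ on the whole set. We have just excluded this. Hence there is one family satisfying both \eqref{family} and
\begin{equation}\label{family2}
\int N(\omega_\xi(t))\,d\xi\le C_1M(t),\qquad t\in T.
\end{equation}

\smallskip
\emph{Step 6. Passage to a finite sum.}
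For fixed $t$, let $r\mapsto\omega^*(t,r)$, $r>0$, be the nonincreasing rearrangement of $\xi\mapsto\omega_\xi(t)$. Rearrangement is monotone and positively homogeneous. Hence $\omega^*(\cdot,r)$ is quasi-concave for every $r$. We choose $\varepsilon>0$ so that
\begin{equation}\label{head}
\int_0^\varepsilon N_t(\omega^*(t,r))\,dr\le\frac{c_1}2M(t),\qquad t\in T_0.
\end{equation}
This is always possible, because $T_0$ is finite.

For a counting measure, $\varepsilon$ can be chosen \emph{independently of $T$}. Indeed, if $B\ge1$ and $u\ge Ba_t$, then $N_t(u)\le qN(a_t)u/a_t\le qN(u)/B$. Therefore
$$N_t(u)\le B^qLM(t)+\frac qBN(u),\qquad u\ge0.$$
By \eqref{family2}, the integral in \eqref{head} is at most $(\varepsilon B^qL+qC_1/B)M(t)$. It suffices to take $B$ large and then $\varepsilon$ small, in terms of $q$ and $\Lambda$.

Put $\omega_j=\omega^*(\cdot,j\varepsilon)$ for $j\ge1$. By monotonicity,
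$$\int_\varepsilon^\infty N(\omega^*(t,r))\,dr\le\varepsilon\sum_{j\ge1}N(\omega_j(t))\le\int_0^\infty N(\omega^*(t,r))\,dr.$$
Using \eqref{family}, \eqref{family2} and \eqref{head}, we find a finite $j_0$ such that
\begin{equation}\label{sum}
\begin{aligned}
\varepsilon\sum_{j=1}^{j_0}N(\omega_j(t))&\le C_1M(t),\qquad t\in T,\\
\varepsilon\sum_{j=1}^{j_0}N(\omega_j(t))&\ge\frac{c_1}3M(t),\qquad t\in T_0.
\end{aligned}
\end{equation}

It remains to cover $T\setminus T_0$. Define
$$M_2(t)=\inf_{s>0}M(s)\max\{1,t^2/s^2\},\qquad \omega_0=N^{-1}\circ M_2.$$
The function $M_2$ is nondecreasing, and $M_2\le M$. For $\lambda\ge1$,
$$N(\omega_0(\lambda t))=M_2(\lambda t)\le\lambda^2M_2(t)\le N(\lambda\omega_0(t)),$$
so $\omega_0$ is quasi-concave. Let $t\in T\setminus T_0$ and $0<s\le t$. Since \eqref{finer} fails for $J=\lceil t/s\rceil$, we have
$$M(s)\ge M(t/J)\ge\frac{M(t)s^2}{4\Lambda t^2}.$$
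Hence $N(\omega_0(t))=M_2(t)\ge M(t)/(4\Lambda)$.

Adding $N\circ\omega_0$ to the weighted sum in \eqref{sum}, we obtain \eqref{wcrit} on $T$ with a constant independent of $T$. For a counting measure we may drop the factor $\varepsilon$, and so we obtain \eqref{crit} on $T$. Both sides of these estimates are nondecreasing and grow by a factor of at most $2^q$ when $t$ is doubled. The estimates therefore extend to $[\delta,1]$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{function}]
The implications ${\rm(iii)\to(i)\to(iv)}$ and ${\rm(iii)\to(ii)}$ are trivial, and ${\rm(v)\to(iii)}$ is Proposition \ref{embed}. By Proposition \ref{gap}, it remains to deduce \eqref{gapcond} from each of (iv) and (ii).

Under (iv), divide the given maps by $1+\kappa_2(1)$, and choose $R_0$ with $\kappa_1(R_0)\ge K(1+\kappa_2(1))$.

Under (ii), let $f$ be a uniform embedding and put
$$d=\inf\{\|f(a)-f(b)\|:\|a-b\|\ge1\}>0.$$
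Choose $\eta>0$ so that $\|f(a)-f(b)\|\le d/K$ whenever $\|a-b\|\le\eta$. Then the map $a\mapsto Kf(\eta a)/d$ satisfies \eqref{gapcond} with $R_0=1/\eta$.
\end{proof}

\section{Sharpness of Theorem \ref{main}}

We show that condition (v) cannot be expressed through the indices, and that the sum in it cannot be replaced by a single term. We begin with a class of targets for which one term does suffice.

\begin{prop}\label{explicit}
Suppose in addition that $s\mapsto\log N(e^s)$ is convex on $(-\infty,0]$. Then the conditions of Theorem \ref{main} hold if and only if, for some $C$,
\begin{equation}\label{ratio}
\frac{M^{-1}(v)}{N^{-1}(v)}\le C\,\frac{M^{-1}(u)}{N^{-1}(u)},\qquad 0<v\le u\le1.
\end{equation}
\end{prop}
\begin{proof}
Put $\omega=N^{-1}\circ M$. Condition \eqref{ratio} says that $\omega(t)/t\le C\omega(s)/s$ for $0<s\le t\le1$. If it holds, then $\omega$ is equivalent on $[0,1]$ to the quasi-concave function $\inf_{0<s\le1}\omega(s)\max\{1,t/s\}$. This gives (v) with one term.

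Conversely, let $\Phi=\sum_jN\circ\omega_j$ satisfy \eqref{crit}. Dividing the $\omega_j$ by $C$, we may assume that $C^{-q-1}M\le\Phi\le M$ on $[\delta,1]$. Fix $t\in[\delta,1]$ and $0<\lambda<1$, and put $b=N^{-1}(\Phi(t))$. Then $\omega_j(t)\le b\le1$. By our additional assumption, $N(\lambda u)/N(u)$ is nonincreasing in $u\in(0,1]$. Hence
$$\Phi(\lambda t)\ge\sum_jN(\lambda\omega_j(t))\ge\frac{N(\lambda b)}{N(b)}\,\Phi(t)=N(\lambda b).$$
Thus $N^{-1}(\Phi(t))/t$ is nonincreasing on $[\delta,1]$. On this interval $N^{-1}\circ\Phi$ is equivalent to $\omega$, with constants independent of $\delta$. This proves \eqref{ratio}.
\end{proof}

\begin{prop}\label{examples}
Let $p\ge2$. In both assertions below, the embeddings may be taken either coarse or uniform, and all the functions have both indices equal to $p$.
\begin{enumerate}[{\rm (i)}]
\item For $a\ge0$ let $M_a(t)=t^p\log^{-a}(e/t)$, $0<t\le1$. Then $l_{M_a}$ embeds into $l_{M_b}$ if and only if $a\le b$.
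\item There are Orlicz functions $N_A$, $A\subset\mathbb N$, such that $l_{N_A}$ embeds into $l_{N_B}$ if and only if $A\setminus B$ is finite.
\end{enumerate}
\end{prop}
\begin{proof}
Suppose that $\log N(e^s)$ is convex on $(-\infty,0]$, with bounded slopes which tend to $p$ as $s\to-\infty$. Extend it linearly to $s>0$, preserving convexity. Then $N$ is a $2$-convex Orlicz function which satisfies the $\Delta_2$-condition, and $\alpha_N=\beta_N=p$. Proposition \ref{explicit} applies to every such $N$.

(i) The function $\log M_a(e^s)=ps-a\log(1-s)$ has the properties just listed. Since $M_a^{-1}(u)$ is equivalent to $u^{1/p}\log^{a/p}(e/u)$, condition \eqref{ratio} holds exactly when $a\le b$.

(ii) Split $[0,\infty)$ into consecutive intervals $I_k$ of length $k4^k$, $k\ge1$. Define a continuous function $\gamma_A$ by
$$\gamma_A(0)=0,\qquad \gamma_A'=p^{-1}4^{-k}(1+1_A(k))\quad\text{on }I_k.$$
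It is concave, $0<\gamma_A'\le1/(2p)$, and $\gamma_A'\to0$ at infinity. Define $N_A$ on $(0,1]$ by
$$N_A^{-1}(e^{-x})=\exp(-x/p+\gamma_A(x)),\qquad x\ge0.$$
Then $\log N_A(e^s)$ is convex, and its slopes lie in $(p,2p]$ and tend to $p$ as $s\to-\infty$. For $M=N_A$ and $N=N_B$, condition \eqref{ratio} becomes
$$\sup_{0\le x\le y}\int_x^y(\gamma_A'-\gamma_B')<\infty.$$
The integrand is positive only on the intervals $I_k$ with $k\in A\setminus B$, and its integral over such an interval equals $k/p$. Hence the supremum is finite exactly when $A\setminus B$ is finite.
\end{proof}

An almost disjoint family of continuum many infinite subsets of $\mathbb N$ now gives continuum many pairwise incomparable spaces with the same indices. For $p>2$ this answers the question of Kraus.

Finally, let $p>2$ and $M(t)=t^p$, and let $N(t)$ be equivalent to $t^p\log(e/t)$ near zero. Then $l_M$ embeds even linearly into $l_N$ by \cite[Theorem 4.a.9]{LT1}. If \eqref{crit} held with a number of terms bounded independently of $\delta$, the sum would be equivalent to $N\circ\max_j\omega_j$, and $N^{-1}(M(t))/t$ would be bounded away from zero on $(0,1]$. But this ratio tends to zero as $t\to0$. Thus no bound on the number of terms can be imposed in Theorem \ref{main}.

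\end{document}
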